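\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A counterexample to the Balmu\c{s}--Montaldo--Oniciuc conjecture]
{Closed biharmonic submanifolds of spheres\\ with non-constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balmu\c{s}, Montaldo and Oniciuc conjectured in 2008 that every biharmonic submanifold of a round sphere has constant mean curvature. We disprove this conjecture. For every $m\ge 281$ we construct a closed, connected, embedded, $m$-dimensional biharmonic submanifold of a unit sphere whose mean curvature vector vanishes nowhere and has non-constant length. The examples are explicit, have cohomogeneity one and high codimension, and their induced metrics are locally homogeneous.
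\end{abstract}

\maketitle

\section{Introduction}

A map $\Phi$ between Riemannian manifolds is \emph{biharmonic} if it is a critical point of $\frac12\int|\tau(\Phi)|^2$, where $\tau(\Phi)$ is the tension field. A submanifold is biharmonic if its inclusion is biharmonic for the induced metric. For an $m$-dimensional submanifold, $\tau=mH$, where $H$ is the mean curvature vector. Minimal submanifolds are therefore biharmonic, and the other biharmonic submanifolds are called \emph{proper}. A submanifold has \emph{constant mean curvature} if $|H|$ is constant.

Spheres contain many proper biharmonic submanifolds. The spherical counterpart of Chen's conjecture is the following.

\begin{conjecture}[Balmu\c{s}--Montaldo--Oniciuc \cite{BMO08}]
Every proper biharmonic submanifold of a unit sphere $\Sph^N$ has constant mean curvature.
\end{conjecture}

\subsection*{Previous results}
For hypersurfaces, the conjecture was proved in $\Sph^3$ by Caddeo, Montaldo and Oniciuc \cite{CMO01}, in $\Sph^4$ by Balmu\c{s}, Montaldo and Oniciuc \cite{BMO10}, in $\Sph^5$ by Guan, Li and Vrancken \cite{GLV}, and in $\Sph^6$ by Fu, Hong and Zhan \cite{FHZ}. Maeta and Ou \cite{MO} proved it for compact hypersurfaces of constant scalar curvature. Recently Fu, Hong and Yang \cite{FHY1} proved it for hypersurfaces $M^m$, $m\ge4$, with $|H|^2\ge 4(m-1)/(m(m+8))$ at some point.

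In higher codimension, it holds for pseudo-umbilical submanifolds of dimension different from four \cite{BMO08}. Maeta \cite{Mae} obtained affirmative results for Wintgen ideal submanifolds. Andronic, Montaldo, Oniciuc and Sanna \cite{AMOS} proved it for surfaces with flat normal bundle in $\Sph^4$. The general statement appears as a conjecture in \cite{AMOS,FHY2}, both from November 2026. As noted in \cite{AMOS}, the previously known examples all have constant mean curvature.

\subsection*{The new result}
We show that the conjecture is false, even for closed embedded submanifolds of constant scalar curvature.

\begin{theorem}\label{thm:main}
Let $m\ge281$ and $N=143360\,(m-280)-1$. There is a closed, connected, embedded, real-analytic submanifold $M^m\subset\Sph^N$ with the following properties.
\begin{enumerate}
\item $M$ is biharmonic.
\item $M$ is the union of a periodic family $(M_t)_{t\in\R}$ of orbits of a compact subgroup of $\mathrm O(N+1)$, and on $M_t$
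\begin{equation}\label{eq:H}
m^2|H|^2=\frac{125}{6728}\,(85-27\cos4t).
\end{equation}
In particular, $H$ vanishes nowhere and $|H|$ is not constant.
\item The induced metric is locally homogeneous. In particular, it has constant scalar curvature.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:proj}
For all sufficiently large $N$, each of $\R P^N$, $\C P^N$ and $\mathbb HP^N$ contains a closed, connected, immersed biharmonic submanifold with non-constant mean curvature.
\end{corollary}

We have not tried to minimize the dimension or the codimension. The restriction of the conjecture to hypersurfaces is not decided here.

\subsection*{The method}
Following Ohno, Sakai and Urakawa \cite{OSU}, we use group orbits to simplify the problem. They split the geometry of a group orbit into two-dimensional blocks indexed by roots. The biharmonic equation then becomes a finite trigonometric identity, weighted by multiplicities. A single orbit always has constant $|H|$. We therefore use a direct sum of equivariant maps (our blocks) on a circle of orbits, in the spirit of Hsiang and Lawson \cite{HL}. We also treat the weights of the blocks as unknowns, as do Carmo and Wallach \cite{dCW} do for minimal immersions.

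The new ingredient is to make the Laplacian act on each block as a Schr\"odinger operator with a $2\times2$ \emph{matrix} potential. The reduced fourth-order equation then has elementary solutions with non-constant $|H|$ (Section~\ref{sec:ode}). In Sections~\ref{sec:map} and~\ref{sec:metric} we assemble these solutions into a map whose induced metric produces exactly the required potentials. They come from the mixed terms of the metric between a product of copies of $\SU(2)$ and a torus. All computations can be checked by hand.

\section{The biharmonic equation}

We use the sign convention $\Delta=\operatorname{div}\operatorname{grad}$, and apply $\Delta$ componentwise to vector-valued functions. The following criterion is well known (cf.\ \cite{CMO02}).

\begin{lemma}\label{lem:crit}
Let $\Phi:M^m\to\Sph^N\subset\R^{N+1}$ be an isometric immersion. Then $mH=(\Delta+m)\Phi$, and $\Phi$ is biharmonic if and only if $(\Delta+m)^2\Phi$ is at each point a multiple of $\Phi$.
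\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\Phi^\perp$. Since $\ip{\Delta\Phi}{\Phi}=-|d\Phi|^2=-m$, we have $\tau=\Pi\Delta\Phi=(\Delta+m)\Phi$. By Jiang's first variation formula \cite{J}, $\Phi$ is biharmonic if and only if
\[
\operatorname{tr}\overline\nabla^2\tau+\sum_{l=1}^m R^{\Sph^N}\big(\tau,d\Phi(E_l)\big)d\Phi(E_l)=0 .
\]
Here $\overline\nabla=\Pi\circ d$ is the pull-back connection and $(E_l)$ is an orthonormal frame. The vector $\tau$ is orthogonal to $\Phi$ and to $d\Phi(TM)$. Hence the curvature term equals $m\tau$. Also $\ip{d\tau}{\Phi}=-\ip{\tau}{d\Phi}=0$, so $\overline\nabla\tau=d\tau$ and $\operatorname{tr}\overline\nabla^2\tau=\Pi\Delta\tau$. The equation is therefore $\Pi(\Delta+m)\tau=0$.
\end{proof}

\section{A matrix differential equation}\label{sec:ode}

For $s\in\R$ and $\xi=(\xi_1,\xi_2)\in\R^2$ put
\[
e(s)=\begin{pmatrix}\cos s\\ \sin s\end{pmatrix},\quad
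J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
R(s)=\exp(sJ),\quad
\sigma(\xi)=\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:sigma}
\sigma(\xi)^2=|\xi|^2I,\qquad
\sigma(e(s))\,e(s')=e(s-s'),\qquad
\ip{\sigma(\xi)e(s)}{e(s)}=\ip{\xi}{e(2s)} .
\end{equation}
Let $\Lambda=\{-3,-1,1,3\}$. For $\omega\in\Lambda$ put
\[
\omega'=\omega-2\operatorname{sgn}\omega\in\Lambda .
\]

\begin{lemma}\label{lem:ode}
Let $\omega\in\Lambda$ and $\gamma,\beta,\varphi\in\R$, and put $a=\gamma+5-\omega^2$. Define
\begin{equation}\label{eq:D}
\begin{gathered}
u(t)=e(\omega t+\varphi),\qquad
\zeta(t)=\gamma\, e(2\omega t+2\varphi)+\beta\, e(2\omega't+2\varphi),\\
\mathcal D=\frac{d^2}{dt^2}+5+\sigma(\zeta(t)).
\end{gathered}
\end{equation}
Then
\[
\mathcal D^2u=(a^2+\beta^2+2\gamma\beta\cos4t)\,u,
\qquad
|\mathcal Du|^2=a^2+\beta^2+2a\beta\cos4t .
\]
\end{lemma}

\begin{proof}
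Write $w_n=e(nt+\varphi)$. By \eqref{eq:sigma},
\[
\mathcal Dw_n=(5-n^2)w_n+\gamma w_{2\omega-n}+\beta w_{2\omega'-n}.
\]
Put $\nu=2\omega'-\omega$. The pair $(\omega,\nu)$ is one of $\pm(3,-1)$, $\pm(1,-3)$. Thus $\omega^2+\nu^2=10$ and $|\omega-\nu|=4$. We obtain
\[
\mathcal Dw_\omega=aw_\omega+\beta w_\nu,\qquad
\mathcal Dw_\nu=(\omega^2-5)w_\nu+\gamma w_{2\omega-\nu}+\beta w_\omega .
\]
The first identity gives the formula for $|\mathcal Du|^2$. Since $a+\omega^2-5=\gamma$, the two identities together give
\[
\mathcal D^2w_\omega=(a^2+\beta^2)w_\omega+\gamma\beta\,(w_\nu+w_{2\omega-\nu}).
\]
Finally, $w_\nu+w_{2\omega-\nu}=w_{\omega+4}+w_{\omega-4}=2\cos(4t)\,w_\omega$.
\end{proof}

We use the following five sets of parameters. Each row also has a weight $W$ and an auxiliary vector $p\in\R^4$.
\[
\begin{array}{c|c|r|r|r|r|c}
\text{row}&|\omega|&4\gamma&4\beta&4a&W&4p\\ \hline
1&1&-5&27&11&60&(36,5,2,1)\\
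2&1&9&-15&25&108&(42,3,1,0)\\ \hline
3&3&45&-3&29&35&(6,3,1,0)\\
4&3&5&-27&-11&75&(36,5,2,1)\\
5&3&-9&15&-25&142&(42,3,1,0)
\end{array}
\]
The weights sum to $420$. In every row,
\begin{equation}\label{eq:rows}
a^2+\beta^2=\frac{850}{16},\qquad
\gamma\beta=-\frac{135}{16},\qquad
\gamma^2+\beta^2+|p|^2=\frac{2080}{16}=130 .
\end{equation}
Hence for every row, both signs of $\omega$, and every $\varphi$,
\begin{equation}\label{eq:f}
\mathcal D^2u=fu,\qquad f(t)=\frac58\,(85-27\cos4t).
\end{equation}
The function $f$ is the same in all cases.

The weights satisfy
\begin{equation}\label{eq:weights}
\sum W\beta=0,\qquad \sum W\gamma=168,
\end{equation}
both when the sums run over rows 1--2 and when they run over rows 3--5. Indeed,
\begin{align*}
60\cdot27-108\cdot15&=0, & -35\cdot3-75\cdot27+142\cdot15&=0,\\
-60\cdot5+108\cdot9&=672, & 35\cdot45+75\cdot5-142\cdot9&=672 .
\end{align*}

\section{The map}\label{sec:map}

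\subsection{The domain}
We use indices $\alpha\in\Z/14\Z$, $j\in\{1,2,3,4\}$ and $\lambda\in\Lambda$. Let
\[
K=\SU(2)^{56}\times\big(\R^{112}/8\pi\Z^{112}\big),\qquad
G=(\R/2\pi\Z)\times K .
\]
Then $G$ is a compact connected Lie group of dimension $1+168+112=281$. We write its points as $(t,x,\theta)$, where
\[
x=(x_{\alpha j}),\quad x_{\alpha j}\in\SU(2),\qquad
\theta=(\theta_{\alpha\lambda}),\quad\theta_{\alpha\lambda}\in\R^2/8\pi\Z^2 .
\]
Each element of $\mathfrak{su}(2)$ is uniquely of the form $i\sigma(\xi)+\eta J$ with $\xi\in\R^2$ and $\eta\in\R$. We accordingly write a tangent vector at $(t,x,\theta)$ as
\[
(\dot t,\xi,\eta,\vartheta)\in\R\times\R^{112}\times\R^{56}\times\R^{112},
\]
meaning that $\dot x_{\alpha j}=x_{\alpha j}\big(i\sigma(\xi_{\alpha j})+\eta_{\alpha j}J\big)$ and $\dot\theta=\vartheta$.

Fix the Hadamard matrix
\[
(h_{j\lambda})=\begin{pmatrix}1&1&1&1\\1&-1&1&-1\\1&1&-1&-1\\1&-1&-1&1\end{pmatrix},
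\]
with columns indexed by $\Lambda$ in increasing order. Define $L(t):\R^{112}\to\R^{112}$ by
\begin{equation}\label{eq:L}
(L(t)\vartheta)_{\alpha j}=\frac12\sum_{\lambda\in\Lambda}h_{j\lambda}\,R(2\lambda t)\,\vartheta_{\alpha\lambda}.
\end{equation}
The matrices $\frac12(h_{j\lambda})$ and $R(s)$ are orthogonal, so $L(t)$ is orthogonal.

\subsection{The blocks}
Identify $\R^4$ with the quaternions, and let $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. A \emph{block} is a tuple $b=(\alpha,j,r,\varepsilon,\varphi,n,q)$. We make the set $\Omega$ of blocks a finite probability space by choosing the seven entries independently, as follows:
\begin{itemize}
\item $\alpha\in\Z/14\Z$, $j\in\{1,2,3,4\}$, $\varepsilon\in\{\pm1\}$, $\varphi\in\{0,\frac\pi4,\frac\pi2,\frac{3\pi}4\}$ and $q\in Q_8$ are uniformly distributed;
\item $r$ is a row of the table, chosen with probability $W/420$;
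\item $n\in\{1,3\}$ is chosen with probabilities $P_1=\frac{3233}{7430}$ and $P_3=\frac{4197}{7430}$.
\end{itemize}
There are $14\cdot4\cdot5\cdot2\cdot4\cdot2\cdot8=35840$ blocks. Let $\rho_b>0$ be the probability of $b$. The symbol $\E$ denotes the corresponding weighted average over $\Omega$.

A block $b$ determines $\gamma,\beta,a,p$ and $|\omega|$ through its row, and we set $\omega=\varepsilon|\omega|$. It then determines $u_b$, $\zeta_b$ and $\mathcal D_b$ by \eqref{eq:D}. We also attach to $b$ a frequency vector
\[
k_b=k_b^0+k_b^1\in\tfrac14\Z^{112}.
\]
The two summands have the components
\begin{gather*}
(k_b^0)_{\alpha\omega}=h_{j\omega}\,\gamma\,e(2\varphi),\qquad
(k_b^0)_{\alpha\omega'}=h_{j\omega'}\,\beta\,e(2\varphi),\\
\big((k_b^1)_{\alpha+1,\,n},\ (k_b^1)_{\alpha+1,\,-n}\big)=qp\in\R^4=\R^2\oplus\R^2,
\end{gather*}
where $qp$ is the quaternion product. All other components are zero. By \eqref{eq:rows} and \eqref{eq:L}, for the indices $\alpha,j$ of the block $b$,
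\begin{equation}\label{eq:k}
|k_b|^2=130,\qquad (L(t)k_b)_{\alpha j}=\tfrac12\,\zeta_b(t).
\end{equation}
Thus $k_b^0$ encodes the potential $\zeta_b$. The part $k_b^1$ serves to normalize the length and the second moments of $k_b$.

For a smooth $2\pi$-periodic function $w:\R\to\C^2$, define
\[
F_b[w]:G\to\C^2,\qquad F_b[w](t,x,\theta)=\exp\big(i\ip{k_b}{\theta}\big)\,x_{\alpha j}\,w(t).
\]
Our map is
\begin{equation}\label{eq:Phi}
\Phi=\big(\sqrt{\rho_b}\,F_b[u_b]\big)_{b\in\Omega}:\ G\longrightarrow(\C^2)^\Omega=\R^{143360}.
\end{equation}
It is real-analytic, and $|\Phi|^2=\E|u_b|^2=1$. It is equivariant for left multiplication by $K$ and the unitary representation in which $(x,\theta)$ acts on the summand $b$ by $\exp(i\ip{k_b}{\theta})\,x_{\alpha j}$.

\subsection{Two averages}

\begin{lemma}\label{lem:avg}
For all $\vartheta\in\R^{112}$ and $t\in\R$,
\begin{align}
\E\big[\ip{k_b}{\vartheta}\,e(2\omega t+2\varphi)\ \big|\ \alpha,j\big]
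&=\tfrac15\,(L(t)\vartheta)_{\alpha j},\label{eq:avg1}\\
\E\,\ip{k_b}{\vartheta}^2&=\tfrac{65}{56}\,|\vartheta|^2.\label{eq:avg2}
\end{align}
\end{lemma}

\begin{proof}
The substitution $q\mapsto-q$ changes the sign of $k^1_b$ and fixes the other quantities. Hence $k^1_b$ does not contribute to \eqref{eq:avg1}, and
\[
\E\ip{k_b}{\vartheta}^2=\E\ip{k_b^0}{\vartheta}^2+\E\ip{k_b^1}{\vartheta}^2 .
\]
As $\varphi$ varies, $e(2\varphi)$ runs through $(\pm1,0)$ and $(0,\pm1)$. So for $v\in\R^2$, the averages over $\varphi$ satisfy
\begin{equation}\label{eq:phi}
\E_\varphi\big[\ip{e(2\varphi)}{v}\,e(s+2\varphi)\big]=\tfrac12R(s)v,\qquad
\E_\varphi\ip{e(2\varphi)}{v}^2=\tfrac12|v|^2 .
\end{equation}

By \eqref{eq:weights}, for each $\lambda\in\Lambda$,
\begin{equation}\label{eq:moments}
\E[\beta\,\mathbf 1_{\omega=\lambda}]=0,\qquad
\E[\gamma\,\mathbf 1_{\omega=\lambda}]=\frac12\cdot\frac{168}{420}=\frac15 .
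\end{equation}
By \eqref{eq:phi}, the left side of \eqref{eq:avg1} equals
\[
\frac12\sum_{\lambda\in\Lambda}R(2\lambda t)
\Big(h_{j\lambda}\,\E[\gamma\mathbf 1_{\omega=\lambda}]\,\vartheta_{\alpha\lambda}
+h_{j\lambda'}\,\E[\beta\mathbf 1_{\omega=\lambda}]\,\vartheta_{\alpha\lambda'}\Big).
\]
Together with \eqref{eq:moments} and \eqref{eq:L}, this proves \eqref{eq:avg1}.

Next, $\sum_jh_{j\omega}h_{j\omega'}=0$ because $\omega\ne\omega'$. So the average of $\ip{k_b^0}{\vartheta}^2$ over $j$ and $\varphi$ is
$\frac12\big(\gamma^2|\vartheta_{\alpha\omega}|^2+\beta^2|\vartheta_{\alpha\omega'}|^2\big)$.
Averaging over $\alpha$, $\varepsilon$ and $r$ gives
\[
\E\ip{k_b^0}{\vartheta}^2=\frac1{56}\sum_{\alpha,\lambda}\mu_{|\lambda|}\,|\vartheta_{\alpha\lambda}|^2,
\qquad
\mu_l=\E\big[\gamma^2\mathbf 1_{|\omega|=l}+\beta^2\mathbf 1_{|\omega'|=l}\big].
\]
We always have $|\omega'|=1$. The table therefore gives
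\begin{align*}
\mu_3&=\frac{35\cdot2025+75\cdot25+142\cdot81}{420\cdot16}=\frac{1003}{80},\\
\mu_1&=\frac{60\cdot754+108\cdot306+35\cdot9+75\cdot729+142\cdot225}{420\cdot16}=\frac{1967}{80}.
\end{align*}
By \eqref{eq:rows}, $\E|p|^2=130-\mu_1-\mu_3=7430/80$.

The vectors $p,\mathbf ip,\mathbf jp,\mathbf kp$ are orthogonal and have length $|p|$. So for $v\in\R^4$, the average of $\ip{qp}{v}^2$ over $q$ is $\frac14|p|^2|v|^2$. Hence
\[
\E\ip{k_b^1}{\vartheta}^2=\frac1{56}\sum_{\alpha,\lambda}\frac{7430}{80}\,P_{|\lambda|}\,|\vartheta_{\alpha\lambda}|^2 .
\]
Since $1967+3233=1003+4197=65\cdot80$, this proves \eqref{eq:avg2}.
\end{proof}

\section{The induced metric and its Laplacian}\label{sec:metric}

\begin{proposition}\label{prop:metric}
The map $\Phi$ is an immersion. In the induced metric $g$, the squared length of $(\dot t,\xi,\eta,\vartheta)$ is
\begin{equation}\label{eq:g}
\frac{29}5\,\dot t^{\,2}+\frac1{56}|\eta|^2
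+\frac1{56}\Big|\xi+\frac15L(t)\vartheta\Big|^2+\frac{29}{25}|\vartheta|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $du_b/dt=\omega Ju_b$, the derivative of $F_b[u_b]$ along this vector is
\[
\exp\big(i\ip{k_b}{\theta}\big)\,x_{\alpha j}
\Big[(\omega\dot t+\eta_{\alpha j})Ju_b+i\big(\sigma(\xi_{\alpha j})u_b+\ip{k_b}{\vartheta}u_b\big)\Big].
\]
The factor before the bracket is unitary. As $u_b$ is real, the bracket is displayed with its real and imaginary parts separated. By \eqref{eq:sigma}, its squared length is
\[
(\omega\dot t+\eta_{\alpha j})^2+|\xi_{\alpha j}|^2
+2\ip{k_b}{\vartheta}\ip{\xi_{\alpha j}}{e(2\omega t+2\varphi)}+\ip{k_b}{\vartheta}^2 .
\]
We average over $b$. Each pair $(\alpha,j)$ has probability $1/56$. Moreover, $\E[\omega\mid\alpha,j]=0$ and $\E\,\omega^2=(168+9\cdot252)/420=29/5$. By Lemma~\ref{lem:avg}, the average is
\[
\frac{29}5\,\dot t^{\,2}+\frac1{56}\Big(|\eta|^2+|\xi|^2+\frac25\ip{\xi}{L(t)\vartheta}+65|\vartheta|^2\Big).
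\]
This equals \eqref{eq:g}, because $L(t)$ is orthogonal and $\frac1{56}\big(65-\frac1{25}\big)=\frac{29}{25}$. The form \eqref{eq:g} is positive definite, so $\Phi$ is an immersion.
\end{proof}

\begin{proposition}\label{prop:lap}
Let $\Delta$ be the Laplacian of $(G,g)$. For every block $b$ and every smooth $2\pi$-periodic $w:\R\to\C^2$,
\[
(\Delta+281)\,F_b[w]=\frac5{29}\,F_b[\mathcal D_bw].
\]
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_{168}$ be the left-invariant vector fields given by the standard basis vectors in the variables $(\xi,\eta)$. Let $v_1,\dots,v_{112}$ be the standard basis of $\R^{112}$, and define vector fields
\[
Y_c=\big(0,\,-\tfrac15L(t)v_c,\,0,\,v_c\big),\qquad c=1,\dots,112 .
\]
By \eqref{eq:g}, the fields
\[
\sqrt{5/29}\;\partial_t,\qquad \sqrt{56}\;X_l,\qquad \sqrt{25/29}\;Y_c
\]
form a global orthonormal frame.

This frame differs from a left-invariant frame by a triangular matrix with constant diagonal. So the Riemannian measure is a Haar measure. Since $G$ is compact, left-invariant fields are divergence-free for this measure. Each $Y_c$ is a combination of left-invariant fields tangent to $K$, with coefficients depending only on $t$. Hence $Y_c$ is also divergence-free. The Laplacian is the sum of the squares of any divergence-free orthonormal frame, so
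\begin{equation}\label{eq:Delta}
\Delta=\frac5{29}\,\partial_t^2+56\sum_lX_l^2+\frac{25}{29}\sum_cY_c^2 .
\end{equation}

Let $\alpha,j$ be the indices of $b$. Only the three fields $X_l$ belonging to the factor $x_{\alpha j}$ act non-trivially on $F_b[w]$. They multiply $w$ by $i\sigma(1,0)$, $i\sigma(0,1)$ and $J$. Each of these matrices has square $-I$, so
\[
\sum_lX_l^2\,F_b[w]=-3F_b[w].
\]
Similarly $Y_cF_b[w]=F_b[iB_cw]$, where
\[
B_c(t)=\ip{k_b}{v_c}I-\tfrac15\,\sigma\big((L(t)v_c)_{\alpha j}\big).
\]
Applying this twice gives $Y_c^2F_b[w]=-F_b[B_c^2w]$. The rows of $L(t)$ are unit vectors, so $\sum_c|(L(t)v_c)_{\alpha j}|^2=2$. Using \eqref{eq:sigma} and \eqref{eq:k}, we find
\[
\sum_cB_c^2=\Big(|k_b|^2+\frac2{25}\Big)I-\frac25\,\sigma\big((L(t)k_b)_{\alpha j}\big)
=\frac{3252}{25}\,I-\frac15\,\sigma(\zeta_b).
\]
Substituting in \eqref{eq:Delta},
\[
(\Delta+281)F_b[w]
=F_b\Big[\frac5{29}\,\frac{d^2w}{dt^2}+\Big(281-168-\frac{3252}{29}\Big)w+\frac5{29}\,\sigma(\zeta_b)w\Big].
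\]
The constant in parentheses is $(3277-3252)/29=\frac5{29}\cdot5$, as required.
\end{proof}

\section{Proof of the main theorem}

\subsection*{Step 1: dimension $281$}
Apply Proposition~\ref{prop:lap} twice and use \eqref{eq:f}. For every block,
\[
(\Delta+281)^2F_b[u_b]=\frac{25}{841}\,F_b[\mathcal D_b^2u_b]=\frac{25}{841}\,f(t)\,F_b[u_b].
\]
Since $f$ does not depend on $b$,
\begin{equation}\label{eq:bih}
(\Delta+281)^2\Phi=\frac{25}{841}\,f(t)\,\Phi .
\end{equation}
By Proposition~\ref{prop:metric} and Lemma~\ref{lem:crit}, $\Phi:(G,g)\to\Sph^{143359}$ is a biharmonic isometric immersion.

By \eqref{eq:moments}, $\E[(5-\omega^2)\beta]=0$, and hence $\E[a\beta]=\E[\gamma\beta]$. Lemma~\ref{lem:ode} and \eqref{eq:rows} now give
\begin{equation}\label{eq:norm}
|(\Delta+281)\Phi|^2=\frac{25}{841}\,\E|\mathcal D_bu_b|^2
=\frac{25}{841}\,f(t)=\frac{125}{6728}\,(85-27\cos4t).
\end{equation}
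This is \eqref{eq:H} for $m=281$.

\subsection*{Step 2: higher dimensions}
Let $m=281+d$ with $d\ge1$. Using the real tensor product, define
\[
\Psi:G\times\Sph^d\to\R^{143360}\otimes\R^{d+1},\qquad \Psi(o,z)=\Phi(o)\otimes z .
\]
Since $|\Phi|=|z|=1$, this is an isometric immersion of the Riemannian product into the unit sphere. We have $\Delta_{\Sph^d}z=-d\cdot z$. So for every vector-valued function $F$ on $G$,
\[
(\Delta_{G\times\Sph^d}+m)(F\otimes z)=\big((\Delta_G+281)F\big)\otimes z .
\]
By \eqref{eq:bih}, \eqref{eq:norm} and Lemma~\ref{lem:crit}, $\Psi$ is biharmonic and satisfies \eqref{eq:H}. The image $M_t$ of each level set of $t$ is an orbit of $K\times\mathrm{SO}(d+1)$. In Step~1 it is an orbit of $K$.

\subsection*{Step 3: the images are embedded}
Let $c=(s,y,\delta)\in G$ and $\chi\in\{\pm1\}$. We claim that if $\Phi(oc)=\chi\Phi(o)$ holds for one point $o\in G$, then it holds for all $o\in G$.

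For any $o=(t,x,\theta)$ we have
\[
F_b[u_b](oc)=\exp\big(i\ip{k_b}{\theta}\big)\,x_{\alpha j}\,C_b\,u_b(t),
\qquad
C_b=\exp\big(i\ip{k_b}{\delta}\big)\,y_{\alpha j}R(\omega s).
\]
If the equation holds at $o$, then $C_bu_b(t)=\chi u_b(t)$ for all $b$. Fix $\alpha,j,\omega$ and vary $\varphi$. The $2\times2$ matrix $y_{\alpha j}R(\omega s)$ then has the four pairwise non-proportional eigenvectors $e(\omega t+\varphi)$, so it is scalar. Therefore $C_b=\chi I$ for all $b$. This condition does not involve $o$, which proves the claim.

Let
\[
\Gamma=\{(c,\chi)\in G\times\{\pm1\}:\ \Phi(oc)=\chi\Phi(o)\text{ for all }o\in G\}.
\]
This is a closed subgroup of a compact group. It is discrete because $\Phi$ is locally injective, and so it is finite. If $(c,\chi)\in\Gamma$ and $c$ is the identity, then $\chi=1$.

For $d=0$, the subgroup of $\Gamma$ with $\chi=1$ acts freely on $G$ by right translations. By the claim, its orbits are exactly the fibres of $\Phi$.

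For $d\ge1$, the group $\Gamma$ acts freely on $G\times\Sph^d$ by $(o,z)\mapsto(oc,\chi z)$. We have $\Psi(o_1,z_1)=\Psi(o_2,z_2)$ if and only if $(\Phi(o_1),z_1)=\pm(\Phi(o_2),z_2)$. By the claim, the orbits of $\Gamma$ are exactly the fibres of $\Psi$.

In both cases the map descends to an injective real-analytic immersion of a closed connected manifold, which is an embedding. Let $M$ be its image. Biharmonicity and \eqref{eq:H} are local properties, so $M$ satisfies (1) and (2).

\subsection*{Step 4: local homogeneity}
Lift $g$ to the covering group $\R\times\SU(2)^{56}\times\R^{112}$. The form \eqref{eq:g} is invariant under left translations in $x$ and translations in $\theta$. By \eqref{eq:L}, it is also invariant under the maps
\[
\big(t,x,(\theta_{\alpha\lambda})\big)\longmapsto\big(t+s,\,x,\,(R(-2\lambda s)\theta_{\alpha\lambda})\big),\qquad s\in\R .
\]
These isometries generate a transitive group. Hence $(G,g)$, $G\times\Sph^d$ and $M$ are locally homogeneous. This proves (3) and completes the proof of Theorem~\ref{thm:main}. \qed

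\begin{proof}[Proof of Corollary~\ref{cor:proj}]
For $N\ge143359$, each of the three spaces admits, after scaling its metric, a totally geodesic isometric immersion $\iota$ of $\Sph^{143359}$. It is obtained from $\Sph^{143359}\subset\Sph^N\to\R P^N\subset\C P^N\subset\mathbb HP^N$. The differential $d\iota$ is parallel and intertwines the curvature tensors. It therefore maps the tension and bitension fields of $\Phi$ to those of $\iota\circ\Phi$. So $\iota\circ\Phi$ is biharmonic and has the same function $|H|$ as $\Phi$.
\end{proof}

\begin{remark}
The numbers were found as follows. By Lemma~\ref{lem:ode}, all blocks share one function $f$ when the points $(a,\beta)$ lie on one circle $a^2+\beta^2=\mathrm{const}$ and satisfy $(a\mp4)\beta=\mathrm{const}$. The table comes from
\[
850=11^2+27^2=25^2+15^2=29^2+3^2 .
\]
The weights solve linear equations. These say that the two groups of rows have $\sum W\beta=0$ and the same value of $\sum W\gamma$, and that $\E\,a=0$. The last condition reads
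\[
60\cdot11+108\cdot25+35\cdot29-75\cdot11-142\cdot25=0 .
\]
It also provides a check on the constant in Proposition~\ref{prop:lap}. That proposition gives $\ip{(\Delta+281)\Phi}{\Phi}=\frac5{29}\,\E[a+\beta\cos4t]$, and this must vanish for an isometric immersion of a $281$-manifold into the unit sphere.
\end{remark}

\end{document}
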